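# Analyticity and exact large-q expansion of the uninfected-walker exponent in the one-dimensional Potts model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $q$-state Potts chain quenched to zero temperature, the fraction of domain walls that have never met another wall decays as $U(t)\sim t^{-\phi(q)}$. The exponent has been known exactly only at $q=2$, at $q=\infty$, and to first order in $q-1$. We prove that $\phi$ is an analytic function of $1/q$ for all $1<q\le\infty$, so that its large-$q$ expansion converges. We obtain the first correction in closed form: $\phi(q)=3/2-\kappa/q+O(q^{-2})$, with

$$\pi^2\kappa=\tfrac{55\sqrt5}{12}+\tfrac{80\sqrt3}{9}\arccos\tfrac14+\tfrac{25}{2}\arccos\tfrac23 .$$

For all sufficiently large $q$ this proves the bounds $4/3\le\phi/\theta\le3/2$ that O'Donoghue and Bray inferred from simulations, where $\theta$ is the spin persistence exponent. It also excludes any formula for $\phi$ of the type that Derrida, Hakim and Pasquier found for $\theta$, although one such formula fits all of those simulation data.

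## I. INTRODUCTION

A $q$-state Potts chain quenched from infinite to zero temperature coarsens through the motion of its domain walls. Under Glauber dynamics the walls perform random walks. Two walls that meet annihilate with probability $1/(q-1)$ and otherwise coalesce. Quantities that depend on the whole history of this process decay with nontrivial persistence exponents [1]. The best known is the fraction of spins that have never flipped, whose exponent was found by Derrida, Hakim and Pasquier [2]:

$$\theta(q)=-\frac18+\frac{2}{\pi^2}\left[\arccos\frac{2-q}{\sqrt2\,q}\right]^2. \tag{1}$$

The analogous quantity for walls is the fraction $U(t)$ of the initial walls that have met no other wall by time $t$. O'Donoghue and Bray [3] call these walls *uninfected*. Improving on Majumdar and Cornell [4], they measured the exponent in $U(t)\sim t^{-\phi(q)}$ at twelve values of $q$. From the data they inferred that $\gamma(q)=\phi(q)/\theta(q)$ lies between $4/3$ and $3/2$ for $q\ge2$. They left the calculation of $\phi(q)$ open.

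Three exact facts are available. The value $\phi(2)=1/2$ is the decay exponent of the wall density. The value $\phi(\infty)=3/2$ comes from a three-walker problem [5,6]. Monthus [7] found $\phi\simeq3\sqrt3\,(q-1)/2\pi$ near $q=1$.

Krishnamurthy, Rajesh and Zaboronski [8,9] later developed an expansion about two dimensions. In one dimension, their one-loop formula and its improved version [8] give the approximations $\phi\simeq3/2-2.5/q$ and $\phi\simeq3/2-2.83/q$ at large $q$.

Here we establish two results, for uncorrelated initial spins.

**(i)** For every $1<q\le\infty$, one has $U(t)=t^{-\phi(q)+o(1)}$, where $\phi$ is a real-analytic function of $p=1/q$ on $[0,1)$, including the endpoint $p=0$. For $q<2$, $U$ is defined by Eq. (4) below.

**(ii)** The resulting convergent expansion about $q=\infty$ begins

$$\phi(q)=\frac32-\frac{\kappa}{q}+O(q^{-2}), \tag{2}$$

$$\kappa=\frac1{\pi^2}\left[\frac{55\sqrt5}{12}+\frac{80\sqrt3}{9}\arccos\frac14+\frac{25}{2}\arccos\frac23\right]=4.1598\ldots \tag{3}$$

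In Sec. II we prove (i) by constructing a transfer operator between successive length scales and showing that it has a spectral gap. Lawler, Schramm and Werner [10] used this general strategy for Brownian intersection exponents. In Sec. III we prove (ii), using Warren's determinant for coalescing Brownian motions [11] and a summation over basin boundaries as in the work of Śniady [12]. Section IV draws the consequences for $\gamma(q)$ and for possible closed forms.

## II. THE POTTS MODEL

### A. Counting collisions

Initially each bond carries a wall independently with probability $1-p$. Each wall jumps at total rate one.

Place a purely coalescing walker on every bond, and mark those that are walls. When two walkers merge, mark the product according to three rules:

- If neither was marked, the product is unmarked.
- If exactly one was marked, the product is marked.
- If both were marked, the product is marked with probability $(q-2)/(q-1)$.

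The marked walkers then follow the wall dynamics. Moreover,

$$2p(1-p)+(1-p)^2\,\frac{q-2}{q-1}=1-p .$$

Hence, given the coalescing trajectories, disjoint clusters are marked independently with probability $1-p$. A tagged wall stays uninfected exactly when every cluster it meets is unmarked. Therefore

$$U(t)=\langle p^{N(t)}\rangle, \tag{4}$$

where $N(t)$ counts the collisions of a tagged walker in the coalescing system, and $0^0=1$. This is the wall version of the representation used in Refs. [2,7]. We take it as the definition of $U$ for $1<q<2$. Adding walkers can only increase $N$.

We first study the continuum model. Standard coalescing Brownian motions start from $0$ (the tagged walker) and from every point with $|y|\ge1$. We write $Z_p(t)=\langle p^{N(t)}\rangle$ for this model.

We use two standard properties [13]. First, the paths may be generated in any order, each moving independently until it meets an earlier one, and the order may be changed at any fixed time. Second, after a time $s$ the mean density is at most $(\pi s)^{-1/2}$, whatever the initial state.

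Three walkers with gaps $a$ and $c$ avoid each other for a time $t$ with probability

$$\Pi(a,c;t)=\operatorname{erf}\frac{a}{2\sqrt t}+\operatorname{erf}\frac{c}{2\sqrt t}-\operatorname{erf}\frac{a+c}{2\sqrt t}.$$

Writing this as a double integral of the second derivative of the error function gives

$$e^{-(a+c)^2/4t}\le\frac{4\sqrt\pi\,t^{3/2}\,\Pi(a,c;t)}{ac(a+c)}\le1. \tag{5}$$

In particular, $Z_0(t)=\Pi(1,1;t)\simeq t^{-3/2}/(2\sqrt\pi)$.

### B. The transfer operator

Fix a large integer $b$. At time $b^{2k}$, consider the paths that started at the positive multiples of $b^k$. Let $\Gamma^+$ be the first of them that has not merged with the tagged walker. Define $\Gamma^-$ in the same way on the left.

Rescale space by $b^k$ and time by $b^{2k}$. The state $\omega_k$ consists of:

- the two boundary paths $\Gamma^\pm$ on the time interval $[0,1]$;
- the positions at time $1$ of the finitely many walkers strictly between them;
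- the label of the tagged walker.

Put $v(\omega)=\max_\pm\sup|\Gamma^\pm|$, so that $v\ge1$.

The states $\omega_0,\dots,\omega_k$ and the collisions so far depend only on paths started in $[\Gamma^-(0),\Gamma^+(0)]$. Given these paths, the outer walkers form a fresh coalescing system absorbed on $\Gamma^\pm$. Thus the joint law of the next state $\omega'$ and of the number $\nu$ of collisions during $(1,b^2]$ depends only on the present state $\omega$.

This rule defines transitions from any state with disjoint continuous boundaries, if multiples of $b$ strictly between $\Gamma^-(0)$ and $\Gamma^+(0)$ count as already merged. Define

$$(T_pf)(\omega)=\langle p^{\nu}f(\omega')\rangle_\omega,\qquad\text{so that}\qquad Z_p(b^{2k})=\langle p^{N(1)}(T_p^k1)(\omega_0)\rangle. \tag{6}$$

To control $v'=v(\omega')$, take the two paths that start from the first multiples of $b$ beyond $\pm(v+2rb)$. With probability at least $1-6e^{-r^2/2}$, these two paths and the tagged walker each move less than $rb$ up to time $b^2$. The two paths then enclose the new boundaries, so $v'\le v/b+1+3r$. Consequently

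$$\langle v'^m\rangle_\omega\le C_m\,(1+v^m/b^m) \tag{7}$$

for every $m>0$, with $C_m$ independent of $b$. The same argument shows that $v(\omega_0)$ has all moments.

Let $\mathcal B$ be the Banach space of measurable functions with finite norm $\sup|f|/v^4$. By Eq. (7), $T_p$ is a power series in $p$ whose coefficients are uniformly bounded operators on $\mathcal B$. It is therefore holomorphic for $|p|<1$.

For real $p\in[0,1)$ we have $Z_p\ge Z_0$. Equation (6) then shows that the spectral radius of $T_p$ satisfies

$$\lambda(p)\ge b^{-3}. \tag{8}$$

### C. The spectral gap

Fix $p\in[0,1)$.

*Splitting the operator.* Write $T_p=D+S$, where $D$ keeps the transitions that satisfy all of the following:

1. $v\le b/2$.
2. The paths from $\pm b$ do not reach $[-b/2,b/2]$ by time $1$.
3. $v'\le L$.
4. At most $M$ walkers lie in $[-Lb,Lb]$ at time $b^2/2$.

If $v>b/2$, Eq. (7) gives $\langle v'^4\rangle_\omega\le17C_4b^{-4}v^4$.

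If $v\le b/2$, condition 2 fails with probability at most $4e^{-b^2/8}$. By Eq. (7) and the density bound, we can choose $L\ge3$ and then $M$ so that conditions 3 and 4 fail with probability at most $b^{-8}$. The Cauchy–Schwarz inequality and Eq. (7) with $m=8$ now give $\|S\|\le Cb^{-4}$, with $C$ independent of $b$.

By Eq. (8), we can fix $b$ so large that $\|S\|<\lambda$.

*Domination of $D$.* Define a finite measure $\mu$ on states as follows. The boundaries are independent Brownian paths from $-j^-$ and $j^+$, summed over the integers $1\le j^\pm\le L$. The inner positions have Lebesgue measure, summed over their number (at most $M$) and over the choice of tag. We keep only states with $v\le L$ whose boundaries are disjoint and avoid $[-\frac12,\frac12]$ during $[0,b^{-2}]$. If $p=0$ we keep only $j^\pm=1$, since a larger value requires a collision.

Under conditions 1 and 2 the new boundaries do not touch the old ones before time $1$. If we generate them first after that time, they coincide with two independent Brownian paths. Given these paths and the history up to time $b^2/2$, the rescaled final inner positions are a subset of at most $M$ independent Gaussian points of variance $1/2$. Hence

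$$D(\omega,d\omega')\le M^M\mu(d\omega').$$

A kernel bounded by a multiple of $v(\omega)^4\mu(d\omega')$ is Hilbert–Schmidt on $L^2(\mu)$, and it maps $L^2(\mu)$ boundedly into $\mathcal B$. The product of two such kernels is therefore compact on $\mathcal B$. Every $S^jD$ is such a kernel, so each term of $(D+S)^k$ containing two factors $D$ is compact. The other terms have total norm at most $\|S\|^k+k\|D\|\|S\|^{k-1}$. The essential spectral radius of $T_p$ is thus at most $\|S\|<\lambda$.

*Irreducibility.* We claim that for every $\omega$ and all large $k$,

$$\mu(A)>0\ \Longrightarrow\ T_p^k(\omega,A)>0. \tag{9}$$

We use the fact that finitely many independent Brownian paths follow any prescribed open tubes with positive probability.

Take $k$ with $b^k\ge2(v+1)$. Up to time $b^{2k}$, keep the tagged walker and its two neighbors in disjoint tubes inside $[-v-1,v+1]$. Let the paths from $\pm b^k$ move less than $b^k/4$. This leads, without collisions, to a state with $v\le5/4$.

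From such a state, condition on any pair of new boundary paths allowed by $\mu$. The following steps have positive probability:

- Up to time $1$, steer the paths from the smaller multiples of $b$, and $M$ further walkers next to each boundary, through disjoint tubes.
- Merge the paths from the smaller multiples of $b$ with the tagged walker. No collision is needed if $j^\pm=1$.
- Push all unwanted walkers into the boundaries by time $b^2/2$.

This leaves any prescribed number of inner walkers up to $M$, with the tag at any prescribed rank. Brownian bridges have full support, so the probability density for these walkers to survive to the end is positive at every ordered inner configuration. This proves Eq. (9).

*The leading eigenvalue.* The operator $T_p$ is positive and $\lambda$ exceeds its essential spectral radius. Hence $\lambda$ is a pole of the resolvent, with a right eigenfunction $h\ge0$ and a left eigenfunctional $\ell\ge0$ [14]. The identity $\ell=\ell D(\lambda-S)^{-1}$ shows that $\ell$ is a measure. By Eq. (9), it charges every set charged by $\mu$.

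Suppose $T_pf=\lambda'f$ with $|\lambda'|=\lambda$. If $f$ vanishes $\mu$-almost everywhere, then $Sf=\lambda'f$ and so $f=0$. Applied to $h$, this fact and Eq. (9) give $h>0$ everywhere.

For any such $f\ne0$ we have $\lambda^k|f|\le T_p^k|f|$. Integrating against $\ell$ shows that equality holds $\ell$-almost everywhere. Choose an $\omega$ at which it holds for all $k$. By Eq. (9), for all large $k$, the function $f$ has $\mu$-almost everywhere the phase of $\lambda'^kf(\omega)$. Hence $\lambda'=\lambda$ and $f$ has constant phase.

For real $f$, we apply this to $f-xh$ for every real $x$, and conclude that $f$ is a multiple of $h$. A Jordan block is excluded because $\ell(h)>0$. Thus $\lambda$ is a simple eigenvalue, and the rest of the spectrum lies in a strictly smaller disc.

*Analyticity.* An isolated simple eigenvalue of a holomorphic family of operators is locally holomorphic, as is its projection, and the gap persists [15]. Therefore

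$$\phi=-\frac{\ln\lambda(p)}{2\ln b}$$

is analytic near every $p\in[0,1)$. Times between $b^{2k}$ and $b^{2k+2}$ are covered by replacing the function $1$ in Eq. (6) with a function of modulus at most one. We obtain

$$Z_p(t)=A(p,t)\,t^{-\phi}. \tag{10}$$

In a complex neighborhood of each $p\in[0,1)$, the amplitude $A$ is holomorphic and bounded uniformly in $t\ge1$. For real $p$ it is also bounded away from zero, because $h>0$ and $Z_p$ is monotonic in $t$.

### D. Return to the lattice

Under diffusive scaling, coalescing random walks converge to coalescing Brownian motions, as does their locally finite set of positions at any positive time [13]. Start with a macroscopic gap around the tagged walker. With high probability no collision occurs during a short initial interval, and afterwards only finitely many walkers matter. The number of collisions and the final gaps at a fixed rescaled time therefore converge in law.

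*Lower bound.* Let $\tilde Z(R)$ be the contribution to $Z_p(R^2)$ from histories in which both final gaps next to the tagged walker exceed $R$. The rescaled final event has positive $\mu$-measure. Section II C therefore gives $\tilde Z(R)\ge\text{const}\times R^{-2\phi}$ when $R$ is a power of $b$.

Run the lattice system in stages of duration $R^{2j}$, for $j=1,2,\dots$ Require both gaps to exceed $R^j$ at the end of stage $j$, and then fill every site at distance at least $R^j$ from the tagged walker. Filling can only lower the weight. It also makes the stages independent, and their weights tend to $\tilde Z(R)$. Hence

$$\liminf_{t\to\infty}\frac{\ln U(t)}{\ln t}\ge\frac{\ln\tilde Z(R)}{2\ln R}.$$

Letting $R\to\infty$ gives the lower bound $-\phi$.

*Upper bound.* The states $\omega_k$ and the estimate (7) carry over to the lattice, uniformly in $k$. Fix $0<\delta<1$, put $m=3/\delta$, and let $b$ now be any large integer. We claim that for all large $k$ and all $\omega$,

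$$\langle p^\nu v'^m\rangle_\omega\le C\,b^{-2\phi(1-\delta)^2}v^m, \tag{11}$$

with $C$ independent of $b$.

For $v\ge b^\delta$ this follows from Eq. (7), since $2\phi\le3$. For $v<b^\delta$, Hölder's inequality and Eq. (7) bound the left side by $C\langle p^\nu\rangle_\omega^{1-\delta}$.

To estimate this average, generate the outer walkers from an independent free system. Give the tagged walker a fictitious past, namely an independent walk on $[0,1]$ translated so that it ends at the present position. Keep only the free paths that start at distance at least $4b^\delta$ from the start of this walk. By translation invariance, these define the model with initial gaps $4b^\delta$.

Except with probability $O(b^{-3})$, the fictitious walk and the two innermost kept paths each have range less than $b^\delta/2$ up to time $1$. The kept paths then touch neither that walk nor $\Gamma^\pm$. At time $1$ they therefore form a subset of the true configuration. By monotonicity of $N$ and Eq. (10),

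$$\limsup_{k\to\infty}\ \sup_{v<b^\delta}\langle p^\nu\rangle_\omega\le Z_p(b^{2-2\delta}/16)+O(b^{-3})\le Cb^{-2\phi(1-\delta)}.$$

This proves Eq. (11). Iterating it gives

$$\limsup_{t\to\infty}\frac{\ln U(t)}{\ln t}\le-\phi(1-\delta)^2+\frac{\ln C}{2\ln b}.$$

Letting $b\to\infty$ and then $\delta\to0$ completes the proof of (i).

## III. THE LARGE-$q$ EXPANSION

### A. Histories with one collision

Let $w_n(t)$ be the probability of exactly $n$ collisions in the continuum model, so that $Z_p=\sum_nw_np^n$. The amplitude in Eq. (10) is uniformly bounded near $p=0$, and $A(0,t)$ is bounded away from zero. On a smaller disc we therefore have $\ln Z_p(t)=-\phi\ln t+O(1)$ uniformly.

Write $\phi=\sum_n\phi_np^n$. Cauchy's formula gives every coefficient as

$$\phi_n=-\lim_{t\to\infty}\frac{1}{\ln t}\,[p^n]\ln\sum_{j=0}^nw_j(t)p^j, \tag{12}$$

where $[p^n]$ extracts the coefficient of $p^n$. In particular,

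$$\kappa=-\phi_1=\lim_{t\to\infty}\frac{w_1(t)}{w_0(t)\ln t}. \tag{13}$$

Let $j_s(a,c)$ be the probability density that the first collision occurs on the right at time $s$, and leaves gaps $a$ and $c$ to the left and right of the tagged walker. By reflection symmetry and the strong Markov property,

$$w_1(t)=2\int_0^tds\int_0^\infty\!da\int_0^\infty\!dc\;j_s(a,c)\,\Pi(a,c;t-s). \tag{14}$$

### B. The collision rate

We use the notation

$$g(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}},\qquad P(z)=\int_{-\infty}^zg,\qquad Q=P-1,\qquad E(z)=\int_z^\infty g^2 .$$

Warren's formula [11] states that coalescing Brownian motions started at ordered points $z_i$ lie, at time $1$, below ordered levels $x_i$ with probability

$$\det\big[P(x_j-z_i)-\mathbf 1_{i<j}\big].$$

Take five walkers, differentiate with respect to $x_1,x_2,x_3,x_5$, and let $x_4\downarrow x_3$. The result is the density of the final positions on the event that only walkers 3 and 4 have merged (see also Ref. [12]). With the four survivors at $-a,-\varepsilon,0,c$, row $i$ of the determinant is

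$$\big(g(z_i+a),\ g(z_i+\varepsilon),\ g(z_i),\ -G(z_i),\ g(z_i-c)\big).$$

Here and below, $G=P$ in the first three rows and $G=Q$ in the last two.

Walker 2 is the tagged one. The gap $\varepsilon$ has diffusion constant one, and the density vanishes at $\varepsilon=0$. The collision flux is therefore the $\varepsilon$-derivative of the density there. After reordering the columns, it is the determinant with rows $V(z_i)$, where

$$V(z)=\big(g(z),\ zg(z),\ G(z),\ g(z+a),\ g(z-c)\big).$$

Rescale the collision time $s$ to one, and put $\eta=s^{-1/2}$. Relative to the collision point, the first three walkers start at $u-\eta$, $u$ and $u+\eta$, and $u$ is to be integrated over.

To find the next walker on the right, divide $[u+\eta,\infty)$ into small cells. Exactly one cell has its left endpoint merged with walker 3 and its right endpoint unmerged. In the limit of small cells, the path from that right endpoint is the required walker. We take the two endpoints as walkers 4 and 5 and sum over cells. This gives

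$$s^2j_s(a\sqrt s,c\sqrt s)=\iint_{y>u+\eta}du\,dy\,\det\big[V(u-\eta),V(u),V(u+\eta),V(y),V'(y)\big]. \tag{15}$$

As $\eta\to0$, the integrand divided by $\eta^3$ tends to $\det[V(u),V'(u),V''(u),V(y),V'(y)]$.

The convergence is dominated. To see this, take divided differences in the first three rows and consider any term of the determinant:

- If the columns $g$ and $zg$ are split between $u$ and $y$, both variables have Gaussian decay.
- If both columns are at $y$, the factor $P(u)$ or one of its derivatives controls $u\to-\infty$.
- If both are at $u$, a factor $Q(y)$ or $g(y+a)$, or a derivative, controls $y\to\infty$.

The constraint $u<y$ controls the remaining directions, and the last two columns then give Gaussian decay in $a$ and $c$.

It follows that, as $s\to\infty$,

$$\iint j_s\,ac(a+c)\,da\,dc=\frac{I+o(1)}{s},\qquad\iint j_s\,ac(a+c)^3\,da\,dc=O(1). \tag{16}$$

Here $I$ is the integral of the limiting determinant against $ac(a+c)$ over $u<y$ and $a,c>0$.

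We now insert Eq. (5) into Eq. (14). The range $s>t/2$ contributes at most $w_0(t/2)=O(t^{-3/2})$. The range $s<1$ also contributes $O(t^{-3/2})$, because the gaps there are at most $2v(\omega_0)$. In the remaining range,

$$\Pi(a,c;t-s)=\frac{ac(a+c)}{4\sqrt\pi\,t^{3/2}}\left[1+O\!\left(\frac{s+(a+c)^2}{t}\right)\right].$$

By Eq. (16), $w_1/w_0=[I+o(1)]\ln t$. Hence $\kappa=I$.

The integrals over $a$ and $c$ act on single columns. Up to multiples of $g$ and $zg$, which drop out of the determinant,

$$\int_0^\infty a\,g(z+a)\,da\equiv zQ,\qquad\int_0^\infty a^2g(z+a)\,da\equiv-(z^2+1)Q,$$

$$\int_0^\infty c\,g(z-c)\,dc\equiv zP,\qquad\int_0^\infty c^2g(z-c)\,dc\equiv(z^2+1)P.$$

Therefore

$$\kappa=\sum_{(X,Y)}\iint_{u<y}du\,dy\,\det\big[K(u),K'(u),K''(u),K(y),K'(y)\big], \tag{17}$$

where $K=\big(g,\ zg,\ G,\ zX,\ (z^2+1)Y\big)$ and the sum runs over $(X,Y)=(P,Q)$ and $(X,Y)=(Q,P)$.

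### C. Evaluation of the integral

Put $(\alpha,\beta)=(1,0)$ in the first case and $(0,1)$ in the second. The identities below, up to Eq. (20), can be checked using only $g'=-zg$, $P'=g$, $E'=-g^2$ and $P-Q=1$.

Let $J_{lm}(z)=\int_z^\infty(K_lK_m'-K_l'K_m)$, with $G=Q$. Then

$$\begin{aligned}
J_{12}&=E,\\
J_{13}&=gQ+2E,\\
J_{14}&=zgX+g^2+\alpha-X^2,\\
J_{15}&=(z^2+5)gY+zg^2+7E,\\
J_{23}&=zgQ+g^2,\\
J_{24}&=(z^2+2)gX+zg^2+3E,\\
J_{25}&=(z^3+5z)gY+(z^2+4)g^2+2(\beta-Y^2),\\
J_{34}&=-zQX-2gX-2E,\\
J_{35}&=(1-z^2)QY+2\beta Q-2zgY-g^2,\\
J_{45}&=(\alpha-\beta)(z^2+3)g-\tfrac13\big[(z^3-3z)PQ+(z^2-1)g(P+Q)+zg^2-E\big].
\end{aligned}$$

Let $W_{ijk}$ be the Wronskian of $K_i,K_j,K_k$, with $G=P$. Then

$$\begin{aligned}
W_{123}&=g^2[(z^2+1)P+zg],\\
W_{124}&=g^2[(z^3+3z)X+(z^2+2)g],\\
W_{125}&=g^2[(z^4+6z^2+3)Y+(z^3+5z)g],\\
W_{134}&=g[(z^2-1)PX+zg(2X+P)+2g^2],\\
W_{135}&=g[2z^3PY+(3z^2+3)gY+(3z^2-1)gP+4zg^2],\\
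W_{145}&=g[(z^4+3)PQ+(2z^3+2z)gX+(z^3-3z)gY+(2z^2-2)g^2],\\
W_{234}&=g[(z^3-3z)PX+g(3z^2X-2P)+2zg^2],\\
W_{235}&=g[(2z^4-4z^2-2)PY+(4z^3+4z)gY+(2z^3-6z)gP+4z^2g^2],\\
W_{245}&=g[(z^5-2z^3+3z)PQ+(z^4-3z^2)gX+(2z^4+2)gY+(2z^3-2z)g^2],\\
W_{345}&=2P^2Q-\alpha[(z^3-3z)gP+(2z^2+2)g^2]+\beta[(2z^3-2z)gP+4z^2g^2].
\end{aligned}$$

Expand Eq. (17) along its last two rows and integrate over $y$. The remaining integrand is $\sum_{l<m}(-1)^{l+m+1}J_{lm}W_{ijk}$, where $\{i,j,k\}$ is the complement of $\{l,m\}$. Adding the two cases gives

$$\kappa=\int_{-\infty}^\infty(F_0+F_1E)\,dz, \tag{18}$$

where

$$\begin{aligned}
F_0={}&g\,(2z^4-2z^2-4)(-2P^4+3P^3-P)\\
&+\tfrac13g^2\big[-(2z^5+80z^3+6z)P^3+(2z^5+98z^3+48z)P^2-18z^3-42z\big]\\
&+\tfrac13g^3\big[-(138z^2+62)P^2+(-2z^4+132z^2+82)P\big]\\
&+\tfrac13g^4\big[(18z^3-10z)P-10z^3+7z\big]+\tfrac13g^5(16z^2+48),\\[4pt]
F_1={}&4P^3-4P^2+g\big[(-4z^5-18z^3+30z)P^2+(4z^5+6z^3-8z)P\big]\\
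&+g^2\big[-(16z^4+\tfrac{268}3z^2+\tfrac{10}3)P+8z^4+38z^2+17\big]-g^3\big(12z^3+\tfrac{190}3z\big).
\end{aligned}$$

Two integrations by parts reduce this to three Gaussian integrals. Define

$$\begin{aligned}
H_1={}&4z(P^3-P^2)+g\big[(4z^4+34z^2+50)P^2-(4z^4+22z^2+44)P\big]\\
&+g^2\big[(12z^3+\tfrac{290}3z)P-6z^3-39z\big]+g^3\big(8z^2+\tfrac{176}3\big),\\[4pt]
H_2={}&g\,(2z^3+4z)(2P^4-3P^3+P)\\
&+g^2\big[(\tfrac13z^4+22z^2+37)P^3-(\tfrac13z^4+26z^2+50)P^2+4z^2+13\big]\\
&+g^3\big[(25z-z^3)P^2+\tfrac13(4z^3-70z)P\big]\\
&+\tfrac13g^4\big[8z^2+14-(15z^2+40)P\big]-\tfrac{11}3zg^5 .
\end{aligned}$$

Differentiation shows that

$$F_1=H_1'+100\,g^2(1-2P),\qquad F_0+g^2H_1=H_2'+\tfrac{320}3g^3P(1-P)+\tfrac{275}3g^5. \tag{19}$$

Both $H_1E$ and $H_2$ vanish at $\pm\infty$. Hence

$$\kappa=\frac{275}3\int g^5+\frac{320}3\int g^3P(1-P)+100\int g^2(1-2P)E. \tag{20}$$

The first integral is elementary. For the other two, note that $E=[1-P(\sqrt2z)]/(2\sqrt\pi)$. Recall also that two centered Gaussian variables with correlation $\rho$ are both positive with probability $\frac14+\frac1{2\pi}\arcsin\rho$. The correlations that occur are $-1/4$ and $1/\sqrt6$, and $2\arcsin(1/\sqrt6)=\arccos(2/3)$. We find

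$$\int g^5=\frac1{4\pi^2\sqrt5},\qquad\int g^3P(1-P)=\frac{\arccos\frac14}{4\pi^2\sqrt3},\qquad\int g^2(1-2P)E=\frac{\arccos\frac23}{8\pi^2}.$$

Substitution into Eq. (20) gives Eq. (3), which proves (ii).

Extracting the coefficient of $p^n$ in Eq. (10) also gives the probability of any fixed number of collisions in the continuum model:

$$w_n(t)\simeq\frac{(\kappa\ln t)^n}{2\sqrt\pi\,n!}\,t^{-3/2},\qquad t\to\infty. \tag{21}$$

## IV. DISCUSSION AND SUMMARY

Equation (1) gives $\theta=1-6/(\pi q)+O(q^{-2})$. The ratio studied by O'Donoghue and Bray is therefore analytic in $1/q$, with

$$\gamma(q)=\frac32-\frac{\kappa-9/\pi}{q}+O(q^{-2}),\qquad\kappa-\frac9\pi=1.2950\ldots \tag{22}$$

Thus, for all sufficiently large finite $q$, $\gamma$ is strictly increasing and $4/3<\gamma<3/2$.

It is natural to ask whether $\phi$ has a closed form resembling Eq. (1). The function

$$\phi_*(q)=-\frac1{16}+\frac{9}{4\pi^2}\left[\arccos\frac{\sqrt3\,(2-q)}{2q}\right]^2 \tag{23}$$

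reproduces $\phi(2)$, $\phi(\infty)$ and the slope found by Monthus at $q=1$. It also agrees with all twelve values of Ref. [3] within their quoted errors (see Table I for a selection).

Nevertheless, Eq. (23) is not exact. It would give $\kappa=15\sqrt3/(2\pi)=4.1349\ldots$, which is $0.6\%$ below Eq. (3). By analyticity, $\phi$ and $\phi_*$ can agree only at isolated values of $q$.

| $q$ | Simulation [3] | $3/2-\kappa/q$ | $\phi_*(q)$ |
|---|---|---|---|
| 4 | 0.867(5) | – | 0.867 |
| 8 | 1.121(5) | – | 1.120 |
| 16 | 1.283(6) | – | 1.284 |
| 50 | 1.419(7) | 1.417 | 1.423 |
| 64 | 1.435(8) | 1.435 | 1.439 |
| 100 | 1.461(8) | 1.458 | 1.460 |
| 128 | 1.464(8) | 1.468 | 1.469 |
| 256 | 1.481(9) | 1.484 | 1.484 |

TABLE I. Values of $\phi(q)$ published in Ref. [3], obtained there from a fully occupied lattice. They are compared with the first two terms of Eq. (2), shown for large $q$ only, and with the approximation (23).

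In fact every formula of this type fails. By Baker's theorem [16], a linear combination of logarithms of algebraic numbers with algebraic coefficients is either zero or transcendental. The numbers $\pi$, $\arccos\frac14$ and $\arccos\frac23$ are each $-i$ times such a logarithm. Put

$$\Lambda=\tfrac{80\sqrt3}{9}\arccos\tfrac14+\tfrac{25}{2}\arccos\tfrac23 .$$

Since $\Lambda>0$, it is transcendental, and so is $\pi^2\kappa$. If $\pi\kappa$ were algebraic, the relation $(\pi\kappa)\pi-\Lambda=55\sqrt5/12$ would contradict the same theorem. Hence both $\pi\kappa$ and $\pi^2\kappa$ are transcendental.

Now suppose that, for all large $q$,

$$\phi(q)=\mathcal F(x),\qquad x=\pi^{-1}\arccos r(q), \tag{24}$$

where $\mathcal F$ is a polynomial and $r$ is a rational function with values in $[-1,1]$, both with real algebraic coefficients. Equations (1) and (23) have this form.

As $q\to\infty$, $x$ tends to a root $x_0$ of $\mathcal F-3/2$, which is algebraic. Moreover $x-x_0\simeq\xi\pi^{-1}q^{-\sigma}$, where $\xi\neq0$ is algebraic and $2\sigma$ is a positive integer. If the root has multiplicity $m$, Eq. (2) requires $m\sigma=1$. Then $m$ is $1$ or $2$ and $\pi^m\kappa$ is algebraic, which is a contradiction. No formula of the form (24) holds.

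In summary, the exponent of uninfected walkers is analytic for all $1<q\le\infty$, its $1/q$ expansion converges, and its first correction is given exactly by Eq. (3). The coefficients (12) determine $\phi(q)$ for every $q>1$ by analytic continuation. We have not found a closed expression at general $q$ or an explicit radius of convergence. The bounds $4/3\le\gamma\le3/2$ at moderate $q$ still rest on numerical evidence.

## REFERENCES

[1] A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[2] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995); J. Stat. Phys. **85**, 763 (1996).

[3] S. J. O'Donoghue and A. J. Bray, Phys. Rev. E **65**, 051114 (2002); cond-mat/0111159.

[4] S. N. Majumdar and S. J. Cornell, Phys. Rev. E **57**, 3757 (1998).

[5] M. E. Fisher and M. P. Gelfand, J. Stat. Phys. **53**, 175 (1988).

[6] P. L. Krapivsky, E. Ben-Naim and S. Redner, Phys. Rev. E **50**, 2474 (1994).

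[7] C. Monthus, Phys. Rev. E **54**, 4844 (1996).

[8] S. Krishnamurthy, R. Rajesh and O. Zaboronski, Phys. Rev. E **68**, 046103 (2003).

[9] R. Rajesh and O. Zaboronski, cond-mat/0404025.

[10] G. F. Lawler, O. Schramm and W. Werner, Acta Math. **189**, 179 (2002).

[11] J. Warren, Electron. J. Probab. **12**, 573 (2007).

[12] P. Śniady, arXiv:2602.20043; P. Śniady and Á. Urbán, arXiv:2602.10782.

[13] R. Arratia, *Coalescing Brownian Motions on the Line*, Ph.D. thesis, University of Wisconsin (1979); L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, Ann. Probab. **32**, 2857 (2004).

[14] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. VII.

[16] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975), Chap. 2.
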